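# Elliptic systems with fractional regularity data: unconditional classification of solutions and the exact classification region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider elliptic systems $\operatorname{div}A\nabla u=0$ on the upper half-space with bounded measurable $t$-independent coefficients. Amenta and Auscher classified the solutions with gradient in a weighted tent space or $Z$-space. For integrability exponents $p>2$ they assume that the solution decays at infinity, and that the exponent lies in an implicitly defined *classification region*. We classify the solutions for all $p>2$ without either assumption.

We also determine the classification region for all fractional orders. It is described by a convex function which depends only on the tangential block of $A$. Inside the region, decay at infinity is automatic and well-posedness is stable under perturbation of the coefficients. The region can have a curved boundary, even for a real symmetric equation.

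## 1. Introduction

### 1.1. Introduction and context

#### 1.1.1. The elliptic equation and the Cauchy–Riemann system

Let $m,n\ge1$. We study $\mathbb C^m$-valued weak solutions of $\operatorname{div}A\nabla u=0$ on $\mathbb R^{1+n}_+=\{(t,x):t>0\}$. Vectors in $\mathbb C^m\oplus\mathbb C^{mn}$ are written $f=(f_\perp,f_\parallel)$. We call $f$ *curl-free* if $\operatorname{curl}_xf_\parallel=0$, and we let $\mathcal H$ be the space of curl-free elements of $L^2(\mathbb R^n)$.

The matrix $A=A(x)$ is complex, bounded and measurable, with $\operatorname{Re}\langle Af,f\rangle\ge\kappa\|f\|_2^2$ on $\mathcal H$ for some $\kappa>0$. Write
$$
A=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad
B=\begin{bmatrix}I&0\\c&d\end{bmatrix}\begin{bmatrix}a&b\\0&I\end{bmatrix}^{-1},\qquad
D=\begin{bmatrix}0&\operatorname{div}_x\\-\nabla_x&0\end{bmatrix}.
$$
Auscher, Axelsson and McIntosh [AAM] showed that the conormal gradients $F=(a\partial_tu+b\nabla_xu,\nabla_xu)$ of solutions are precisely the $L^2_{\rm loc}$ solutions of
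$$
\partial_tF+DBF=0,\qquad \operatorname{curl}_xF_\parallel=0. \tag{CR}
$$
The operator $DB$ is bisectorial on $L^2$ and has a bounded $H^\infty$ calculus on $\mathcal H$ [AKM]. Its spectral projections are denoted by $\chi^\pm(DB)$.

#### 1.1.2. Adapted spaces and the classification region

We use the exponents of [AA].

- A finite exponent $\mathbf p=(p,\theta)$ has $i(\mathbf p)=p$, $j(\mathbf p)=1/p$ and $r(\mathbf p)=\theta$.
- An infinite exponent $\mathbf p=(\infty,\theta;\alpha)$, $\alpha\ge0$, has $i(\mathbf p)=\infty$, $j(\mathbf p)=-\alpha/n$ and $r(\mathbf p)=\theta+\alpha$.

Exponents are viewed as points of the $(j,\theta)$-plane, and $\mathbf p^\heartsuit$ is the reflection of $\mathbf p$ through $(1/2,-1/2)$. The parallelogram $I_{\max}$ is given by $-1\le\theta\le0$ and $\theta<nj<n+1+\theta$.

The pair $(X^{\mathbf p},\mathbf X^{\mathbf p})$ is either $(T^p_\theta,\dot F^{p,2}_\theta)$, in which case we write $\mathbf X=\mathbf H$, or $(Z^p_\theta,\dot B^{p,p}_\theta)$, in which case we write $\mathbf X=\mathbf B$. The tent spaces and $Z$-spaces are recalled in Section 2. For $\alpha>0$ both pairs become $(Z^\infty_{\theta+\alpha},\dot B^{\infty,\infty}_{\theta+\alpha})$. The curl-free part of $\mathbf X^{\mathbf p}$ is $\mathbf X^{\mathbf p}_D$.

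For $f\in\mathcal H$ put $\|f\|_{\mathbb X^{\mathbf p}_{DB}}=\|t\mapsto\psi(tDB)f\|_{X^{\mathbf p}}$, with $\psi$ as in Section 3. The *identification region* $I(\mathbf X,DB)$ consists of the finite exponents for which this quasinorm is equivalent on $\mathcal H$ to that of $\mathbf X^{\mathbf p}$. The *classification region* $J(\mathbf X,DB)$ consists of those $\mathbf p\in I_{\max}$ such that
$$
\mathbf p\in I(\mathbf X,DB)\ \text{ if } i(\mathbf p)\le2,\qquad \mathbf p^\heartsuit\in I(\mathbf X,DB^*)\ \text{ if } i(\mathbf p)>2.
$$
Our starting point is the main theorem of [AA] (Theorems 1.10, 6.8 and 6.9 there).

**Theorem 1.1** (Amenta–Auscher). *Let $\mathbf p\in J(\mathbf X,DB)$ with $-1<\theta(\mathbf p)<0$. Then $\chi^\pm(DB)$ extend to complementary projections of $\mathbf X_D^{\mathbf p}$, with ranges $\mathbf X^{\mathbf p,\pm}_{DB}$. The extension of $f\mapsto e^{-tDB}f$ is an isomorphism from $\mathbf X_{DB}^{\mathbf p,+}$ onto the space of solutions $F\in X^{\mathbf p}$ of* (CR) *such that*
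$$
F(t)_\parallel\to0\ \text{ as }t\to\infty,\ \text{ in }\mathcal S'\text{ modulo polynomials}. \tag{1.1}
$$
*Moreover $F(t)\to f$ in $\mathbf X^{\mathbf p}$ as $t\to0$ (weak-star if $\mathbf p$ is infinite).*

For $i(\mathbf p)\le2$, condition (1.1) is automatic, and [AA] also gives an abstract classification outside $J(\mathbf X,DB)$. For $i(\mathbf p)>2$ both hypotheses are used.

The orders $\theta\in\{-1,0\}$ were treated by Auscher with Stahlhut [AS] and Mourgoglou [AM]. Besov data were treated by Barton and Mayboroda [BM] under De Giorgi–Nash–Moser estimates. The known parts of $J(\mathbf X,DB)$ come from an interval on the line $\theta=0$ found in [AS]; duality and interpolation turn it into polygons. Auscher, Böhnlein and Egert [ABE] identified the upper endpoint of this interval, for equations, with the Meyers exponent.

For block diagonal $A$, Auscher and Egert [AE] obtained identification regions in terms of critical numbers of the boundary operator. They also solved Dirichlet problems beyond the reach of Theorem 1.1, so there are solutions of interest outside $J(\mathbf X,DB)$. As far as we know, for general $A$ such solutions have not been classified when $p>2$, and the region itself has not been determined.

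#### 1.1.3. Classification of solutions

Let $\mathcal K=L^2(\mathbb R^n,(1+|x|)^{-2n}dx)$. We call a distribution $f$ *spectrally positive* if there are $N\ge0$ and a holomorphic function $U:\{\operatorname{Re}\lambda<0\}\to\mathcal K$ with
$$
(\lambda-DB)U(\lambda)=f,\qquad \|U(\lambda)\|_{\mathcal K}\lesssim(|\lambda|+|\lambda|^{-1})^N .
$$
Spaces of negative order are realised in $\mathcal S'$ in the usual way. Let $\mathbf X^{\mathbf p}_+$ be the set of spectrally positive elements of $\mathbf X_D^{\mathbf p}$.

**Theorem 1.2** (Unconditional classification). *Let $2<i(\mathbf p)\le\infty$ and $-1<r(\mathbf p)<0$.*

*(i) Every solution $F\in X^{\mathbf p}$ of* (CR) *has a limit $f$ in $\mathcal S'$ as $t\to0$. This limit belongs to $\mathbf X_+^{\mathbf p}$, and*
$$
\|F\|_{X^{\mathbf p}}\simeq\|f\|_{\mathbf X^{\mathbf p}}.
$$

*(ii) Every $f\in\mathbf X^{\mathbf p}_+$ is the limit of exactly one such solution, given by the Cauchy integral* (5.2).

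*The constants depend only on $n,m,\mathbf p,\kappa$ and $\|A\|_\infty$.*

The theorem includes solutions which violate (1.1); see Remark 6.4.

#### 1.1.4. The exact classification region

Write $[h]_E=(|E|^{-1}\int_E|h|^2)^{1/2}$. For a cube $Q\subset\mathbb R^n$, let $\mathcal D_k(Q)$ be its $2^{kn}$ dyadic subcubes of generation $k$. For $2\le p\le\infty$ put
$$
\langle h\rangle_{Q,k}=\Big(2^{-kn}\sum_{Q'\in\mathcal D_k(Q)}[h]_{2Q'}^p\Big)^{1/p}.
$$
Let $\Lambda_p(k)$ be the least constant such that
$$
\langle\nabla v\rangle_{Q,k}\le\Lambda_p(k)\,[\nabla v]_{2Q}
$$
for all $Q$ and all $v\in W^{1,2}(2Q)$ with $\operatorname{div}_xd\nabla_xv=0$. The *concentration exponent* of $A$ is
$$
\gamma_A(p)=\inf_{k\ge1}\frac{\log_2\Lambda_p(k)}{k}.
$$
It measures how unevenly the energy of a solution can be distributed among small cubes.

**Theorem 1.3** (The classification region). *Let $\mathbf p\in I_{\max}$, with $-1<\theta(\mathbf p)<0$ if $\mathbf X=\mathbf B$.*

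*(i) If $i(\mathbf p)\ge2$ and $\theta(\mathbf p)<0$, then $\mathbf p\in J(\mathbf X,DB)$ if and only if $r(\mathbf p)<-\gamma_A(i(\mathbf p))$.*

*(ii) If $i(\mathbf p)\le2$ and $\theta(\mathbf p)>-1$, then $\mathbf p\in J(\mathbf X,DB)$ if and only if $r(\mathbf p^\heartsuit)<-\gamma_{A^*}(i(\mathbf p^\heartsuit))$.*

For $1<p<\infty$ and $-1<\theta<0$, identification therefore holds exactly when
$$
\theta<-\gamma_A(p)\quad(p\ge2),\qquad\qquad \theta>\gamma_{A^*}(p')-1\quad(p\le2).
$$
For fractional orders, the region is the same for both scales of spaces and is independent of the blocks $a,b,c$. Part (ii) also gives the exact lower endpoint of the identification interval on $\theta=0$. We do not treat the edge $\theta=0$, $p>2$ or its reflection, for which see [AS, ABE].

**Corollary 1.4** (Automatic decay). *Let $\mathbf p\in J(\mathbf X,DB)$ be as in Theorem 1.3(i), with $i(\mathbf p)>2$. Then every solution $F\in X^{\mathbf p}$ of* (CR) *satisfies* (1.1). *If $\theta(\mathbf p)>-1$, then $\mathbf X_+^{\mathbf p}=\mathbf X^{\mathbf p,+}_{DB}$.*

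Thus Theorem 1.2 extends the classification of Theorem 1.1 for $p>2$. Our last result shows that interpolation between finitely many exponents cannot produce the whole region in general.

**Theorem 1.5** (A curved region). *For $n=2$ and $m=1$ there is a real symmetric block diagonal $A$ such that, for $2\le p<\infty$ and $-1<\theta<0$,*
$$
(p,\theta)\in J(\mathbf X,DB)\iff 4^p+2^p<16^{\,2-p\theta}.
$$

### 1.2. Summary of the paper

Sections 2 and 3 collect preliminaries, including the results quoted from [AA]. Theorem 1.3 is proved in Section 4. Theorem 1.2 is proved in Section 5 by an argument of Paley–Wiener type, which uses neither adapted spaces nor the $H^\infty$ calculus. Section 6 contains applications to well-posedness and the proof of Theorem 1.5.

### 1.3. Notation

Cubes have sides parallel to the axes. Sums and integrals have their usual meaning when $p=\infty$. For a kernel $\phi$ we write $\phi_t=t^{-n}\phi(\cdot/t)$, and $P_t=e^{t^2\Delta}$. We set $S_\nu^\pm=\{z\ne0:|\arg(\pm z)|<\nu\}$ and $S_\nu=S_\nu^+\cup S_\nu^-$, and $[z]=\pm z$ on $S_\nu^\pm$. Translating or dilating $A$ changes none of the constants below, so we freely normalise cubes and balls.

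## 2. Function space preliminaries

For $H$ on $\mathbb R^{1+n}_+$ let $\mathcal WH(t,x)=[H]_{(t/2,2t)\times B(x,t)}$. Then
$$
\|H\|_{Z^p_\theta}=\|t^{-\theta}\mathcal WH\|_{L^p(dx\,dt/t)},\qquad
\|H\|_{T^p_\theta}=\Big\|\Big(\int_0^\infty t^{-2\theta}[H(t)]^2_{B(\cdot,t)}\frac{dt}t\Big)^{1/2}\Big\|_p ,
$$
the second for $p<\infty$. Put
$$
\mathcal C_\theta H(x)=\sup_{\rho>0}\Big(\int_0^\rho t^{-2\theta}[H(t)]_{B(x,\rho)}^2\frac{dt}t\Big)^{1/2}.
$$
For $2<p<\infty$ we have $\|H\|_{T^p_\theta}\simeq\|\mathcal C_\theta H\|_p$ [CMS, Theorem 3], and for $p=\infty$ this is the definition.

In the rest of this section $2<p\le\infty$. We use the slice norms $\|h\|_{p,t}=\|[h]_{B(\cdot,t)}\|_p$. For $t\le\rho$, Fubini's theorem gives
$$
[h]^2_{B(x,\rho)}\lesssim\rho^{-n}\int_{B(x,\rho)}[h]_{B(y,t)}^2\,dy, \tag{2.1}
$$
and hence
$$
\|h\|_{p,\rho}\lesssim\|h\|_{p,t}\lesssim(\rho/t)^{n/2}\|h\|_{p,\rho}. \tag{2.2}
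$$
We also have $\|h\|_{p,t}\le\|h\|_p$, $\|h\|_{p,t}\lesssim t^{n/p-n/2}\|h\|_2$ and $\|h\|_{\mathcal K}\lesssim\|h\|_{p,1}$. If $Q$ runs through a grid of cubes of side $\ell$, then, uniformly in $k\ge0$,
$$
\|h\|_{p,2^{-k}\ell}\simeq\Big(\sum_Q\ell^n\langle h\rangle_{Q,k}^p\Big)^{1/p}. \tag{2.3}
$$

Let $\Omega(x)=(1+|x|)^{-2n}$ and $\mathsf N_th=(\Omega_t*|h|^2)^{1/2}$. For fixed $(t,x)$, the map $h\mapsto\mathsf N_th(x)$ is an equivalent norm on $\mathcal K$. By Cauchy–Schwarz, $|P_th|+|tDP_th|\lesssim\mathsf N_th(x)$ on $B(x,t)$.

**Lemma 2.1.** *Let $X=T^p_\theta$ or $Z^p_\theta$.*

*(i) If $[G(t)]_{B(x,t)}\lesssim\mathsf N_t(H(t))(x)$ for all $(t,x)$, then $\|G(t)\|_{p,t}\lesssim\|H(t)\|_{p,t}$ and $\|G\|_X\lesssim\|H\|_X$. Also $\|P_th\|_p\lesssim\|h\|_{p,t}$.*

*(ii) If $\theta>-1$, the operator $H\mapsto t^{-1}\int_0^tH(s)\,ds$ is bounded on $X$.*

*(iii) We have $\|H\|_{Z^p_\theta}\lesssim\|H\|_{T^p_\theta}\lesssim\big(\int_0^\infty t^{-2\theta}\|H(t)\|_{p,t}^2\frac{dt}t\big)^{1/2}$.*

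*Proof.* (i) Since $(\mathsf N_th)^2\simeq\Omega_t*[h]^2_{B(\cdot,t)}$, Young's inequality in $L^{p/2}$ gives every assertion except the one for tent spaces. For $t\le\rho$, (2.1) gives
$$
[G(t)]^2_{B(x,\rho)}\lesssim\Omega_\rho*|H(t)|^2(x)\lesssim\sum_{l\ge0}2^{-ln}[H(t)]^2_{B(x,2^l\rho)} .
$$
Therefore $\mathcal C_\theta G\lesssim\mathcal C_\theta H$.

(ii) For $0<\lambda\le1$ we have $\|H(\lambda\,\cdot)\|_X\lesssim\lambda^\theta\|H\|_X$, the dilation acting in $t$. This follows from the definition of $\mathcal C_\theta$ for tent spaces, and from (2.2) for $Z$-spaces. Now integrate in $\lambda$.

(iii) The first inequality is [AA, Lemma 2.35]. The second follows from Minkowski's inequality if $p<\infty$, and from (2.1) if $p=\infty$. ∎

Let $\theta<0$, and let $\phi\in\mathcal S$ have nonzero integral. The realisation of $\mathbf X^p_\theta$ in $\mathcal S'$ is characterised by
$$
\|f\|_{\mathbf X^p_\theta}\simeq\|t\mapsto\phi_t*f\|_{X^p_\theta}; \tag{2.4}
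$$
see [ABH, Theorems 2.2 and 2.4] and [H, §2]. Since $D^2=-\Delta$ on curl-free distributions, for curl-free $f$ we have
$$
f=P_tf+tDM_tf,\qquad M_t=\frac1t\int_0^t2sDP_s\,ds. \tag{2.5}
$$
The kernels of the convolution operators $M_t$ are uniformly bounded in $L^1$.

**Lemma 2.2** (Splitting at each scale). *Let $-1<\theta<0$ and let $f\in\mathcal S'$ be curl-free. Suppose that $g,h\in X^p_\theta$ take values in $\mathcal K$ and*
$$
f=g(t)+tDh(t)\qquad(t>0). \tag{2.6}
$$
*Then $\|f\|_{\mathbf X^p_\theta}\lesssim\|g\|_{X^p_\theta}+\|h\|_{X^p_\theta}$. Conversely, each curl-free $f\in\mathbf X^p_\theta$ has such a splitting with*
$$
\|g\|_{X^p_\theta}+\|h\|_{X^p_\theta}+\sup_{t>0}t^{-\theta}\big(\|g(t)\|_p+\|h(t)\|_p\big)\lesssim\|f\|_{\mathbf X^p_\theta}.
$$

*Proof.* For the first claim, apply $P_t$ to (2.6) and use Lemma 2.1(i) and (2.4).

For the second, use (2.5). By (2.4), the semigroup law and Lemma 2.1(i), both $P_tf$ and $tDP_tf$ are controlled in $X^p_\theta$. So is $M_tf$, by Lemma 2.1(ii). The embedding into $\dot B^{p,\infty}_\theta$ gives $\|P_tf\|_p+\|tDP_tf\|_p\lesssim t^\theta\|f\|_{\mathbf X^p_\theta}$. As $\theta>-1$, the same bound holds for $M_tf$. ∎

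## 3. Operator theoretic preliminaries

### 3.1. Resolvents on weighted spaces

Let $\omega<\pi/2$ be the angle of bisectoriality of $DB$, and fix $\nu\in(\omega,\pi/2)$. The next lemma uses the familiar Combes–Thomas conjugation argument.

**Lemma 3.1.** *Let $E\subset\mathbb R^n$ be nonempty, let $t,M>0$, and put $w=(1+\operatorname{dist}(\cdot,E)/t)^{-M}$. Suppose $wg,wh\in L^2$ and $0\ne\lambda\notin S_\nu$. Then the equation $(\lambda-DB)U=g+tDh$ has a unique distributional solution with $wU\in L^2$, and*
$$
\|wU\|_2\lesssim_M t\,(1+|t\lambda|^{-M-1})\big(\|wg\|_2+\|wh\|_2\big).
$$

*Proof.* First let $g,h\in L^2$. By the Lax–Milgram lemma there is $h'\in\mathcal H$ with $DBh'=Dh$ and $\|h'\|_2\lesssim\|h\|_2$. The unique $L^2$ solution is $U=(\lambda-DB)^{-1}(g+t\lambda h')-th'$, and
$$
\|U\|_2\lesssim|\lambda|^{-1}\|g\|_2+t\|h\|_2. \tag{3.1}
$$

In general, put $w_\varepsilon=(1+\varepsilon\operatorname{dist}(\cdot,E))^{-M}$. Then $V=[D,w_\varepsilon]w_\varepsilon^{-1}$ is a multiplication operator of norm $O(\varepsilon)$. The equation for $\tilde U=w_\varepsilon U$ is
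$$
(\lambda-DB)\tilde U=w_\varepsilon g-tVw_\varepsilon h-VB\tilde U+tD(w_\varepsilon h).
$$
Take $\varepsilon=\min(1/t,\delta|\lambda|)$ with $\delta$ a small constant. By (3.1) and the contraction principle there is a unique solution in $L^2$, and $\|\tilde U\|_2\lesssim|\lambda|^{-1}\|w_\varepsilon g\|_2+t\|w_\varepsilon h\|_2$. It remains to use $w\le w_\varepsilon\le(\varepsilon t)^{-M}w$. ∎

In particular $(\lambda-DB)^{-1}$ maps $\mathcal K+D\mathcal K$ into $\mathcal K$. By the resolvent identity it is holomorphic in $\lambda\notin\overline{S_\omega}$.

Let $\Psi$ be the class of holomorphic functions on a bisector larger than $S_\nu$ which decay faster than every power at $0$ and $\infty$. Let $V_t$ be either $R_t:=(1+itDB)^{-1}$ or $\varphi(tDB)$ with $\varphi\in\Psi$. Lemma 3.1 and the Cauchy integral give
$$
\|wV_t(g+tDh)\|_2\lesssim\|wg\|_2+\|wh\|_2 .
$$
Thus $V_t$ and $V_ttD$ satisfy $L^2$ off-diagonal estimates of every order. Taking $E=\{x\}$ and $M=n$, Lemma 2.1(i) gives
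$$
\|V_t(g+tDh)\|_{p,t}\lesssim\|g\|_{p,t}+\|h\|_{p,t}\qquad(2<p\le\infty). \tag{3.2}
$$

### 3.2. Quoted results

Fix $\psi(z)=c_0e^{-[z]-1/[z]}$, with $c_0>0$ chosen so that $\int_0^\infty\psi(sz)^2\,ds/s=1$. We use the following facts from [AA].

* **(F1)** (Propositions 4.4, 4.7.) Replacing $\psi$ by another element of $\Psi$ which vanishes identically on neither sector gives an equivalent adapted quasinorm. For $H\in X^{\mathbf p}\cap T^2_0$, we have $\|\int_0^\infty\psi(sDB)H(s)\frac{ds}s\|_{\mathbb X^{\mathbf p}_{DB}}\lesssim\|H\|_{X^{\mathbf p}}$.
* **(F2)** (Theorems 5.3, 5.17.) Let $\mathbf p\in I_{\max}$ be finite. Then $\|f\|_{\mathbf H^{\mathbf p}}\lesssim\|f\|_{\mathbb H_{DB}^{\mathbf p}}$ on $\mathcal H$ if $i(\mathbf p)\le2$, and the reverse holds if $i(\mathbf p)\ge2$. In particular $(2,\theta)\in I(\mathbf X,DB)$ for $-1\le\theta\le0$.
* **(F3)** (Theorem 4.32.) The region $I(\mathbf X,DB)$ is convex. An open segment joining two points of $I(\mathbf H,DB)$ with different values of $\theta$ lies in $I(\mathbf B,DB)$.
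* **(F4)** (Corollary 5.14.) If $\mathbf p^\heartsuit\in I(\mathbf X,DB^*)$, then $\|f\|_{\mathbb X^{\mathbf p}_{DB}}\simeq\|f\|_{\mathbf X^{\mathbf p}}$ on $\mathcal H$, whether or not $\mathbf p$ is finite.
* **(F5)** (Theorem 5.11.) The set of $p$ with $(p,0)\in I(\mathbf H,DB)$ is open.
* **(F6)** (Proposition 6.1, a consequence of Caccioppoli's inequality.) If $F\in X^{\mathbf p}$ solves (CR), then $F\in C^\infty(\mathbb R_+;L^2_{\rm loc})$ and $\|\partial_t^lF(t)\|_{i(\mathbf p),t}\lesssim t^{r(\mathbf p)-l}\|F\|_{X^{\mathbf p}}$ for all $l\ge0$.

Let $N=\operatorname{diag}(I,-I)$. The matrix $B^*$ is obtained from $NA^*N$ as $B$ is obtained from $A$, and $\gamma_{NA^*N}=\gamma_{A^*}$. So each statement about $DB$ and $\gamma_A$ also holds for $DB^*$ and $\gamma_{A^*}$.

## 4. Spaces adapted to perturbed Dirac operators

Throughout this section $\gamma=\gamma_A$.

### 4.1. The concentration exponent

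**Lemma 4.1.** *We have $\gamma(p)=\lim_kk^{-1}\log_2\Lambda_p(k)$ and $\gamma(2)=0$. The function $\gamma$ is convex in $1/p$, and*
$$
0\le\gamma(p)-\gamma(q)\le n(1/q-1/p)\qquad(2\le q\le p\le\infty).
$$

*Proof.* If $Q'\in\mathcal D_k(Q)$ then $2Q'\subset2Q$. Hence $\Lambda_p(k+l)\le\Lambda_p(k)\Lambda_p(l)$, and the infimum is a limit.

Bounded overlap gives $\Lambda_2(k)\le2^{n/2}$. By solving a Dirichlet problem with nonconstant data, we find a cube $Q$ and a solution $v$ on $2Q$ with $[\nabla v]_Q>0$. Then $\Lambda_2(k)\ge2^{-n/2}[\nabla v]_Q/[\nabla v]_{2Q}$ for all $k$, so $\gamma(2)=0$.

The remaining claims follow from Hölder's inequality and $\Lambda_q(k)\le\Lambda_p(k)\le2^{kn(1/q-1/p)}\Lambda_q(k)$. ∎

The next lemma transfers this information from the tangential equation to $DB$. The proof is an iteration in the manner of Campanato.

**Lemma 4.2** (Passing to smaller scales). *Let $2<p\le\infty$ and $\mu>\gamma(p)$. If $G$ is curl-free and $(DB)^lG\in L^2_{\rm loc}$ for $0\le l\le n$, then*
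$$
\|G\|_{p,\rho}\lesssim(t/\rho)^\mu\sum_{l=0}^n\|(tDB)^lG\|_{p,t}\qquad(0<\rho\le t).
$$

*Proof.* We may take $t=1$. Write $G_\parallel=\nabla u$ and $w=(BG)_\perp$. Then $|G|\simeq|w|+|\nabla u|$, and
$$
DBG=\big(\operatorname{div}(cw+d\nabla u),\,-\nabla w\big).
$$

**Step 1: Comparison on a cube.** Let $Q$ have side $\ell$. Let $z\in W^{1,2}_0(2Q)$ solve
$$
\operatorname{div}d\nabla z=\operatorname{div}d\nabla u=(DBG)_\perp-\operatorname{div}(cw).
$$
The two forms of the right-hand side give
$$
[\nabla z]_{2Q}\lesssim[\nabla u]_{2Q},\qquad[\nabla z]_{2Q}\lesssim[w]_{2Q}+\ell[DBG]_{2Q}.
$$
Apply the definition of $\Lambda_p(k)$ to $u-z$, and the trivial bound $\langle h\rangle_{Q,k}\le2^{kn/2}[h]_{2Q}$ to $\nabla z$. This yields
$$
\langle\nabla u\rangle_{Q,k}\lesssim\Lambda_p(k)[\nabla u]_{2Q}+2^{kn/2}\big([w]_{2Q}+\ell[DBG]_{2Q}\big).
$$
Subtracting from $w$ its mean on $2Q$ and using Poincaré's inequality, we also get
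$$
\langle w\rangle_{Q,k}\lesssim[w]_{2Q}+2^{kn/2}\ell[DBG]_{2Q}.
$$
Put $e(\ell)=\|\nabla u\|_{p,\ell}+2^{kn/2}\|w\|_{p,\ell}$. By (2.3),
$$
e(2^{-k}\ell)\le C_0(1+\Lambda_p(k))\,e(\ell)+C_02^{kn}\ell\,\|DBG\|_{p,\ell},
$$
where $C_0$ depends only on dimensions and ellipticity.

**Step 2: Iteration.** Fix $k$ such that
$$
C_0(1+\Lambda_p(k))<\tfrac122^{k\mu}. \tag{4.1}
$$
For $\beta\ge\mu$ let $m_\beta(G)=\sup_{\rho\le1}\rho^\beta\|G\|_{p,\rho}$. The numbers $x_l=2^{-kl\beta}e(2^{-kl})$ satisfy $x_{l+1}\le\frac12x_l+C\,m_{\beta+1}(DBG)$. Using (2.2) for intermediate scales, we obtain
$$
m_\beta(G)\lesssim\|G\|_{p,1}+m_{\beta+1}(DBG).
$$
Since $DBG$ is again curl-free, we can apply this $n$ times. The last term is $m_{\mu+n}((DB)^nG)$, which is at most $C\|(DB)^nG\|_{p,1}$ by (2.2). ∎

### 4.2. Sufficient conditions for identification

**Proposition 4.3.** *If $2<p<\infty$ and $-1\le\theta<-\gamma(p)$, then $(p,\theta)\in I(\mathbf H,DB)$.*

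*Proof.* Let $f\in\mathcal H$ and $H(s)=\psi(sDB)f$, so that $f=\int_0^\infty\psi(sDB)H(s)\,ds/s$. Fix $\phi\in C_c^\infty(B(0,1))$ with integral $1$. By (F2) and (2.4) it suffices to show that
$$
\|\mathcal C_\theta(\phi_t*f)\|_p\lesssim\|H\|_{T^p_\theta}.
$$
Fix $x$ and a dyadic number $\rho$. Split the integral for $f$ as $f_0+f_1+f^\rho$ by restricting $H$ to
$$
(0,\rho)\times B(x,3\rho),\qquad(0,\rho)\times B(x,3\rho)^c,\qquad[\rho,\infty)\times\mathbb R^n
$$
respectively. Note that $f^\rho$ does not depend on $x$.

**Step 1: Small scales.** By Plancherel's theorem, identification at $(2,\theta)$ and (F1),
$$
\int_0^\infty t^{-2\theta}\|\phi_t*f_0\|_2^2\frac{dt}t\simeq\|f_0\|^2_{\dot H^2_\theta}\lesssim\rho^n\,\mathcal C_\theta H(x)^2.
$$
Off-diagonal estimates of order $M>n/2+1$ and Cauchy–Schwarz give
$$
[f_1]_{B(x,2\rho)}\lesssim\sum_{l\ge1}2^{ln/2}\int_0^\rho\Big(\frac s{2^l\rho}\Big)^M[H(s)]_{B(x,2^{l+1}\rho)}\frac{ds}s\lesssim\rho^\theta\,\mathcal C_\theta H(x).
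$$
For $t\le\rho$ we have $[\phi_t*h]_{B(x,\rho)}\lesssim[h]_{B(x,2\rho)}$. Since $\theta<0$, it follows that
$$
\mathcal C_\theta(\phi_t*f)(x)\lesssim\mathcal C_\theta H(x)+\sup_{\rho\in2^{\mathbb Z}}\rho^{-\theta}[f^\rho]_{B(x,2\rho)}. \tag{4.2}
$$

**Step 2: Large scales.** Choose $\gamma(p)<\mu<-\theta$. Lemma 4.2 and (3.2) give
$$
\rho^{-\theta}\|f^\rho\|_{p,\rho}\lesssim\int_\rho^\infty(\rho/s)^{-\theta-\mu}\,s^{-\theta}\|H(s)\|_{p,s}\frac{ds}s .
$$
Bound the supremum in (4.2) by an $\ell^p$ sum. By Young's inequality, its $L^p$ norm is controlled by $\big(\int_0^\infty(s^{-\theta}\|H(s)\|_{p,s})^p\,ds/s\big)^{1/p}$.

Put $H_1(s)=s\partial_sH(s)=(z\psi')(sDB)f$. The fundamental theorem of calculus gives $[H(s)]_{B(y,s)}\lesssim\mathcal WH(s,y)+\mathcal WH_1(s,y)$. So the last quantity is controlled by $\|H\|_{Z^p_\theta}+\|H_1\|_{Z^p_\theta}$. This is at most $C\|H\|_{T^p_\theta}$, by Lemma 2.1(iii) and (F1). ∎

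For infinite exponents we argue with atoms, as in [AS].

**Proposition 4.4.** *If $\mathbf p\in I_{\max}$ is infinite and $r(\mathbf p)<-\gamma(\infty)$, then $\mathbf p^\heartsuit\in I(\mathbf H,DB^*)$.*

*Proof.* Write $\mathbf p^\heartsuit=(q,s)$. Then $q\le1$, $-1<s\le0$ and $r(\mathbf p)=n(1/q-1)-1-s$. Choose $\gamma(\infty)<\mu<-r(\mathbf p)$, so that
$$
\beta:=n/2+1+s-\mu>n(1/q-1/2).
$$
By (F2) it suffices to show $\|\psi(tDB^*)f\|_{T^q_s}\lesssim\|f\|_{\dot F^{q,2}_s}$ for $f\in\mathcal H$.

**Step 1: Reduction to atoms.** Choose real radial kernels $\phi\in C_c^\infty(B(0,1))$ and $\varphi$, with $\hat\varphi$ smooth, supported in an annulus and positive for $1/2\le|\xi|\le2$, such that
$$
\int_0^\infty|t\xi|^2\hat\phi(t\xi)\hat\varphi(t\xi)\frac{dt}t=1\qquad(\xi\ne0).
$$
Then $f=\int_0^\infty t^2D^2\phi_t*H(t)\,dt/t$, where $H(t)=\varphi_t*f$ satisfies $\|H\|_{T^q_s}\simeq\|f\|_{\dot F^{q,2}_s}$ [AA, Theorem 2.57].

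In the atomic decomposition of [CMS] the atoms are multiples of restrictions of $H$ to disjoint sets, so the decomposition also converges in $T^2_0$. We may therefore replace $H$ by one atom $H_0$, supported in the tent over $B(0,1)$, with $\|H_0\|_{T^2_s}\le1$. Then $f$ is replaced by $Du$, where
$$
u=\int_0^1t^2D\phi_t*H_0(t)\frac{dt}t .
$$
The function $u$ is supported in the closed unit ball. We have $\|u\|_2\lesssim1$ because $s>-1$, and $\|Du\|_{\dot H^2_s}\lesssim1$ by Plancherel's theorem. We must bound $G(t)=\psi(tDB^*)Du$ in $T^q_s$. Identification at $(2,s)$ already gives $\|G\|_{T^2_s}\lesssim1$.

**Step 2: Decay in $t$.** Let $t\ge1$ and $\|h\|_2=1$. The function $G'=tD\psi(tBD)h$ is curl-free. By accretivity, $(tDB)^lG'=tD(z^l\psi)(tBD)h$ is bounded in $L^2$ for each $l$. Lemma 4.2 gives $\|G'\|_{\infty,1}\lesssim t^{\mu-n/2}$. Since $\langle G(t),h\rangle=t^{-1}\langle u,G'\rangle$, we get
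$$
t^{-s}\|G(t)\|_2\lesssim t^{-\beta}\qquad(t\ge1). \tag{4.3}
$$

**Step 3: Summation.** Let $E_l=(0,2^l)\times B(0,2^l)$ for $l\ge1$. On $E_{l+1}\setminus E_l$, use (4.3) where $t\ge2^{l(1-\varepsilon)}$, and use the off-diagonal estimates for $\psi(tDB^*)tD$ elsewhere. This gives
$$
\|\mathbf 1_{E_{l+1}\setminus E_l}G\|_{T^2_s}\lesssim2^{-l(1-\varepsilon)\beta}+2^{-l\varepsilon M}.
$$
For functions supported in $E_{l+1}$, Hölder's inequality bounds the $T^q_s$ quasinorm by $C2^{ln(1/q-1/2)}$ times the $T^2_s$ norm. Taking $\varepsilon$ small and then $M$ large, we can sum the $q$-th powers over $l$. ∎

### 4.3. A necessary condition

**Proposition 4.5.** *Let $2<p\le\infty$, $-1<\theta<0$ and $\gamma(p)<1$. Suppose that*
$$
\|f\|_{\mathbf X^p_\theta}\lesssim\|t\mapsto\psi(tDB)f\|_{X^p_\theta}\qquad(f\in\mathcal H).
$$
*Then $\gamma(p)<-\theta$.*

*Proof.* By Lemma 2.2, (3.2) and Lemma 2.1(iii), the hypothesis implies
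$$
\|R_tf\|_{p,t}\lesssim t^\theta\Big(\int_0^\infty s^{-2\theta}\|\psi(sDB)f\|_{p,s}^2\frac{ds}s\Big)^{1/2}\qquad(f\in\mathcal H). \tag{4.4}
$$
Let $Q$ be a unit cube. Let $v$ solve the tangential equation on $2Q$, with mean zero and $[\nabla v]_{2Q}=1$. All constants below are independent of $v$ and $Q$.

**Step 1: Localisation.** Choose $\eta\in C_c^\infty(\frac74Q)$ equal to $1$ on $\frac32Q$, and put
$$
f=\big(b\nabla(\eta v),\nabla(\eta v)\big)\in\mathcal H.
$$
Then $\|f\|_2\lesssim1$ and $Bf=(0,d\nabla(\eta v))$. The equation for $v$ gives
$$
DBf=g_0+Dh_0,\qquad g_0=(\nabla\eta\cdot d\nabla v,0),\qquad h_0=(0,d(\nabla\eta\otimes v)).
$$
Divide $\frac74Q$ into cubes $Q_0$ of side $1/8$. Each has $2Q_0\subset2Q$, so $\langle\nabla v\rangle_{Q_0,k}\lesssim\Lambda_p(k)$. Poincaré's inequality along chains of dyadic ancestors gives
$$
\langle v\rangle_{Q_0,k}\lesssim1+\sum_{l\le k}2^{-l}\Lambda_p(l).
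$$
The series converges because $\gamma(p)<1$. Hence $t\|g_0\|_{p,t}+\|h_0\|_{p,t}\lesssim1$ for $t\le1$.

We have $f-R_tf=iR_t(tDBf)$ and $\psi(tDB)f=(\psi/z)(tDB)(tDBf)$. So (3.2) yields
$$
\|f-R_tf\|_{p,t}+\|\psi(tDB)f\|_{p,t}\lesssim1\qquad(t\le1). \tag{4.5}
$$

**Step 2: A first bound.** For $\rho\le1$ let $f_\rho=f-P_\rho f=\rho DM_\rho f$. We claim that
$$
\|\psi(sDB)f_\rho\|_{p,s}\lesssim(1+\|f\|_{p,\rho})\min(1,\rho/s). \tag{4.6}
$$
For $s\le\rho$, use (4.5), (3.2) and $\|P_\rho f\|_p\lesssim\|f\|_{p,\rho}$. For $s\ge\rho$, use (3.2) and
$$
\|M_\rho f\|_{p,s}\lesssim\|M_\rho f\|_{p,\rho}\lesssim\|f\|_{p,\rho}.
$$
Apply (4.4) to $f_1$. Together with (4.5) and $\|P_1f\|_p\lesssim1$, this gives
$$
\|f\|_{p,t}\lesssim t^\theta\qquad(t\le1). \tag{4.7}
$$

**Step 3: Strict inequality.** Let $f^\Sigma=\sum_{l=1}^kf_{2^{-l}}$ and $\sigma(s)=\min(s^{-\theta},s^{-1-\theta})$. By (4.6) and (4.7),
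$$
s^{-\theta}\|\psi(sDB)f^\Sigma\|_{p,s}\lesssim\sum_{l=1}^k\sigma(2^ls).
$$
The right side is bounded uniformly in $k$ and $s$, and its integral against $ds/s$ is $O(k)$. Thus (4.4) gives $\|R_tf^\Sigma\|_{p,t}\lesssim t^\theta\sqrt k$.

Now take $t=2^{-k}$. We have $kf=f^\Sigma+\sum_{l=1}^kP_{2^{-l}}f$, and the last sum has $L^p$ norm $O(t^\theta)$ by (4.7). Therefore $\|R_tf\|_{p,t}\lesssim t^\theta k^{-1/2}$. By (2.3) and (4.5),
$$
\langle\nabla v\rangle_{Q,k}\lesssim\|f\|_{p,2^{-k}}\lesssim1+2^{-k\theta}k^{-1/2}.
$$
For large $k$ this gives $\Lambda_p(k)<2^{-k\theta}$. As $\gamma(p)$ is an infimum over $k$, we conclude that $\gamma(p)<-\theta$. ∎

### 4.4. Proof of Theorem 1.3

The case $i(\mathbf p)=2$ follows from (F2) and $\gamma(2)=0$. Part (ii) is part (i) for $DB^*$ at $\mathbf p^\heartsuit$. So we prove (i) with $p:=i(\mathbf p)>2$.

**Sufficiency.** For $\mathbf X=\mathbf H$, use Proposition 4.3 and (F4) when $\mathbf p$ is finite, and Proposition 4.4 otherwise. The condition $r(\mathbf p)<-\gamma(p)$ is open in $\theta$, so (F3) gives the case $\mathbf X=\mathbf B$.

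**Necessity.** Let $\mathbf p\in J(\mathbf X,DB)$, and let $\mathbf q$ run along the segment from the exponent $(2,-1/2)$ to $\mathbf p$. By (F2)–(F4), the adapted and classical quasinorms are equivalent at every such $\mathbf q$. The function
$$
\delta(\mathbf q)=\gamma(i(\mathbf q))+r(\mathbf q)
$$
is continuous by Lemma 4.1, and it starts at $-1/2$.

It cannot vanish at a point with $r(\mathbf q)>-1$. Indeed, there we would have $i(\mathbf q)>2$ and $\gamma(i(\mathbf q))<1$, and Proposition 4.5 with $\theta=r(\mathbf q)$ would give $\delta(\mathbf q)<0$. Hence $\delta(\mathbf p)<0$ if $r(\mathbf p)>-1$, and $\delta(\mathbf p)\le0$ if $r(\mathbf p)=-1$.

In the last case $\mathbf X=\mathbf H$ and $\theta(\mathbf p)=-1$. By (F5), the region contains a point on the line $\theta=-1$ with a smaller value of $j$, and we apply the preceding paragraph to it. If $p=\infty$, we get $\gamma(\infty)<1-\alpha$ for some $\alpha>0$. If $p<\infty$, we get $\gamma(p_1)\le1$ for some $p_1>p$, and then convexity and $\gamma(2)=0$ give $\gamma(p)<1$. ∎

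## 5. Classification of solutions to Cauchy–Riemann systems

### 5.1. Construction of solutions

Let $f\in\mathcal K+D\mathcal K$ be spectrally positive. By uniqueness in Lemma 3.1, the function $U$ in the definition agrees with $(\lambda-DB)^{-1}f$ where both are defined. Together they give a holomorphic function $U:\mathbb C\setminus\overline{S_\omega^+}\to\mathcal K$.

**Lemma 5.1.** *If $f=g+tDh$ with $g,h\in\mathcal K$ and $t>0$, then for all $x$ and all $0\ne\lambda\notin S_\nu^+$,*
$$
\mathsf N_t(U(\lambda))(x)\lesssim t\,(1+|t\lambda|^{-n-1})\big(\mathsf N_tg(x)+\mathsf N_th(x)\big). \tag{5.1}
$$
*The constant depends only on dimensions and ellipticity.*

*Proof.* Outside $S_\nu$ this is Lemma 3.1 with $E=\{x\}$ and $M=n$. On $S^-_\nu$ consider
$$
\Big(\frac{t\lambda}{1-t\lambda}\Big)^{n+1}U(\lambda),
$$
with values in $\mathcal K$ normed by $\mathsf N_t(\cdot)(x)$. This function is holomorphic, with at most polynomial growth at $0$ and $\infty$. On the two boundary rays it is bounded by $Ct(\mathsf N_tg(x)+\mathsf N_th(x))$. The Phragmén–Lindelöf principle gives the same bound inside the sector. ∎

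Let $\Gamma_\rho$ be the positively oriented boundary of $S_\nu^+\cup\{|\lambda|<\rho\}$, and define
$$
\mathsf Cf(t)=\frac1{2\pi i}\int_{\Gamma_\rho}e^{-t\lambda}U(\lambda)\,d\lambda\qquad(t>0). \tag{5.2}
$$
This does not depend on $\rho$. For $f\in\chi^+(DB)\mathcal H$ it is the usual formula for $e^{-tDB}f$.

**Proposition 5.2.** *The function $\mathsf Cf$ solves* (CR). *Whenever $f=g+tDh$ with $g,h\in\mathcal K$,*
$$
[\mathsf Cf(t)]_{B(x,t)}\lesssim\mathsf N_tg(x)+\mathsf N_th(x). \tag{5.3}
$$
*Moreover*
$$
\int_0^\infty te^{\zeta t}\,\mathsf Cf(t)\,dt=-U'(\zeta)\qquad(\zeta<-1), \tag{5.4}
$$
*and $\mathsf C$ is injective.*

*Proof.* Clearly $\mathsf Cf\in C^\infty(\mathbb R_+;\mathcal K)$. In the sense of distributions,
$$
(\partial_t+DB)\mathsf Cf(t)=-\frac f{2\pi i}\int_{\Gamma_\rho}e^{-t\lambda}\,d\lambda=0 .
$$
We apply the construction only to curl-free $f$, and we assume this from now on. Then $\lambda U(\lambda)=f+DBU(\lambda)$ is curl-free, and so is $\mathsf Cf(t)$.

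Estimate (5.3) follows from (5.1) with $\rho=1/t$. For (5.4) take $\rho=1$. By (5.1), $U$ is bounded on $\Gamma_1$ and on the region outside it. Fubini's theorem and Cauchy's formula for that region give
$$
\int_0^\infty te^{\zeta t}\mathsf Cf(t)\,dt=\frac1{2\pi i}\int_{\Gamma_1}\frac{U(\lambda)}{(\lambda-\zeta)^2}\,d\lambda=-U'(\zeta).
$$
If $\mathsf Cf=0$, then $U$ is a constant $U_0$. Since $\lambda U_0-DBU_0=f$ for all $\lambda<0$, we get $U_0=0$ and $f=0$. ∎

### 5.2. Proof of Theorem 1.2

Write $p=i(\mathbf p)$ and $\theta=r(\mathbf p)$. The spaces concerned are then of the form $(X^p_\theta,\mathbf X^p_\theta)$, with $2<p\le\infty$ and $-1<\theta<0$.

**Step 1: Existence of a trace.** Let $F\in X^p_\theta$ solve (CR). By (F6) and (2.2), $F\in C^\infty(\mathbb R_+;\mathcal K)$ and
$$
\|F(t)\|_{\mathcal K}\lesssim t^\theta(1+t)^{n/2}\|F\|_{X^p_\theta}. \tag{5.5}
$$
In particular $F$ is integrable at $t=0$ with values in $\mathcal K$. By the equation, the curl-free distribution
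$$
f:=F(t)+D\int_0^tBF(s)\,ds
$$
does not depend on $t$. It follows that $F(t)\to f$ in $\mathcal S'$. This formula is also a splitting of the form (2.6), so Lemmas 2.1(ii) and 2.2 give
$$
\|f\|_{\mathbf X^p_\theta}\lesssim\|F\|_{X^p_\theta}.
$$

**Step 2: Spectral positivity and representation.** For $\operatorname{Re}\lambda<0$ put
$$
U(\lambda)=-\int_0^\infty e^{\lambda t}F(t)\,dt .
$$
By (5.5) this is holomorphic with values in $\mathcal K$. In $\mathcal S'$ we have
$$
(\lambda-DB)U(\lambda)=-\int_0^\infty\partial_t\big(e^{\lambda t}F(t)\big)\,dt=f .
$$
The growth condition holds in $S_\nu^-$ by (5.5), and in the rest of the half-plane by Lemma 3.1. Thus $f\in\mathbf X_+^{\mathbf p}$. By (5.4), the functions $tF(t)$ and $t\,\mathsf Cf(t)$ have the same Laplace transform. Hence $F=\mathsf Cf$.

**Step 3: Completing the proof.** Let $f\in\mathbf X_+^{\mathbf p}$ be arbitrary, and split it as in Lemma 2.2. By (5.3) and Lemma 2.1(i),
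$$
\|\mathsf Cf\|_{X^p_\theta}\lesssim\|f\|_{\mathbf X^p_\theta}.
$$
Steps 1 and 2 apply to the solution $\mathsf Cf$. It therefore has a trace $\tilde f\in\mathbf X_+^{\mathbf p}$ with $\mathsf C\tilde f=\mathsf Cf$, and injectivity gives $\tilde f=f$. Uniqueness follows from Step 2, and the norm equivalence from the estimates in Steps 1 and 3. ∎

### 5.3. Decay of solutions at infinity

*Proof of Corollary 1.4.* Let $p=i(\mathbf p)$. By Theorem 1.3 we can choose $\gamma_A(p)<\mu<-r(\mathbf p)$. Since $(DB)^lF=(-\partial_t)^lF$, Lemma 4.2 and (F6) give
$$
\|F(t)\|_{\mathcal K}\lesssim\|F(t)\|_{p,1}\lesssim t^{\mu+r(\mathbf p)}\|F\|_{X^{\mathbf p}}\qquad(t\ge1).
$$
This tends to $0$, which proves (1.1). If $\theta(\mathbf p)>-1$, Theorems 1.1 and 1.2 now show that $\mathbf X_{DB}^{\mathbf p,+}$ and $\mathbf X_+^{\mathbf p}$ both equal the set of traces of all solutions in $X^{\mathbf p}$. ∎

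## 6. Applications to boundary value problems

### 6.1. Characterisation and stability of well-posedness

Consider solutions of $\operatorname{div}A\nabla u=0$ with $\nabla u\in X^{\mathbf p}$. The *Regularity problem* prescribes the limit in $\mathcal S'$ of $\nabla_xu(t)$ as $t\to0$, as a curl-free element of $\mathbf X^{\mathbf p}$. The *Neumann problem* prescribes the limit of $a\partial_tu+b\nabla_xu$. Well-posedness means existence, uniqueness modulo constants, and control of $\|\nabla u\|_{X^{\mathbf p}}$ by the data.

We impose no condition at infinity. For fractional orders in $J(\mathbf X,DB)$ these problems agree with those of [AA], by Theorem 1.1 and Corollary 1.4. Theorem 1.2 immediately gives the following extension of [AA, Theorem 7.5].

**Corollary 6.1** (Characterisation of well-posedness). *Let $i(\mathbf p)>2$ and $-1<r(\mathbf p)<0$. The Regularity (respectively Neumann) problem is well-posed if and only if $f\mapsto f_\parallel$ (respectively $f\mapsto f_\perp$) is an isomorphism from $\mathbf X_+^{\mathbf p}$ onto the space of data.*

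In [AA, Theorem 7.16], well-posedness for $A_0$ is shown to persist for all $A$ near $A_0$ in $L^\infty$. It is assumed there that $\mathbf p\in J(\mathbf X,DB)$ for all such $A$, with uniform constants. This assumption is only needed at $A_0$.

**Corollary 6.2** (Stability in the coefficients). *Let $\mathbf p\in J(\mathbf X,DB_0)$ with $-1<\theta(\mathbf p)<0$. If $\|A-A_0\|_\infty$ is small enough, then $\mathbf p\in J(\mathbf X,DB)$ with uniform constants. Consequently, well-posedness of either problem for $A_0$ at $\mathbf p$ persists for all $A$ close to $A_0$.*

*Proof.* Let $v$ solve the tangential equation for $d$ on $2Q$, and let $v_0$ solve the one for $d_0$ with the same boundary values. Then $[\nabla(v-v_0)]_{2Q}\le\varepsilon[\nabla v]_{2Q}$, where $\varepsilon=C\|d-d_0\|_\infty$. Hence
$$
\Lambda_p^A(k)\le(1+\varepsilon)\Lambda_p^{A_0}(k)+2^{kn/2}\varepsilon .
$$
If (4.1) holds for $A_0$, it therefore holds for all nearby $A$ with the same $k$ and $\mu$. The same is true for the adjoints.

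The constants in Lemma 4.2, and so in the sufficiency part of Theorem 1.3, depend on $A$ only through $k$ and the ellipticity constants. This proves the first claim. The second follows from [AA, Theorem 7.16]. ∎

**Corollary 6.3** (Block diagonal coefficients). *If $b=0$ and $c=0$, both problems are well-posed at every $\mathbf p\in I_{\max}$ with $-1<\theta(\mathbf p)<0$ which satisfies the condition of Theorem 1.3.*

*Proof.* We use the usual symmetry argument. Here $N$ anticommutes with $DB$, so $N\chi^+(DB)=\chi^-(DB)N$ on $\mathbf X_D^{\mathbf p}$. If $Ng=\pm g$, then $f=2\chi^+(DB)g$ satisfies $\frac12(f\pm Nf)=g$. If $f\in\mathbf X^{\mathbf p,+}_{DB}$ and $f\pm Nf=0$, then $f$ also lies in $\mathbf X_{DB}^{\mathbf p,-}$, so $f=0$. Thus both boundary projections are isomorphisms on $\mathbf X^{\mathbf p,+}_{DB}$. ∎

### 6.2. An example with a curved classification region

Let $n=2$ and $m=1$. Given a quasiconformal map $\Phi$ of the plane with Jacobian $J_\Phi$, put
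$$
d=J_\Phi\,(\nabla\Phi^{T}\nabla\Phi)^{-1},\qquad A=\operatorname{diag}(1,d).
$$
This matrix is real, symmetric and uniformly elliptic. We use two standard facts [AIM, Chapters 3 and 16].

- The solutions of the tangential equation are the functions $v=h\circ\Phi$ with $h$ harmonic, and $|\nabla v|^2\simeq(|\nabla h|^2\circ\Phi)J_\Phi$.
- The map $\Phi$ is quasisymmetric. Hence $J_\Phi\,dx$ is doubling, and $\operatorname{dist}(\Phi(\frac32Q),\partial\Phi(2Q))^2\gtrsim|\Phi(2Q)|$.

The mean value property gives $|\nabla h|\lesssim[\nabla h]_{\Phi(2Q)}$ on $\Phi(\frac32Q)$. Taking $h$ linear for the lower bound, we obtain
$$
\Lambda_p(k)\simeq\sup_Q\frac{\langle\sqrt{J_\Phi}\rangle_{Q,k}}{[\sqrt{J_\Phi}]_{2Q}}\qquad(k\ge1). \tag{6.1}
$$

*Proof of Theorem 1.5.* We use a Cantor-type map built from radial stretchings, a familiar construction in the theory of quasiconformal distortion [AIM].

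**Step 1: The map.** Let $\mathbb D$ be the closed unit disc, let $z_1,z_2=(\pm\frac12,0)$, and let $\beta_1=4$, $\beta_2=2$. Put $S_i(x)=z_i+x/16$ and $S_i'(x)=z_i+\beta_ix/16$. Starting from $\Phi^0=\mathrm{id}$, define $\Phi^{l+1}$ as follows.

- Outside the two discs $B(z_i,\frac12)$, it is the identity.
- It maps $\frac1{16}\le|x-z_i|\le\frac12$ onto $\frac{\beta_i}{16}\le|x-z_i|\le\frac12$, preserving rays from $z_i$ and affinely in the radius.
- On $S_i(\mathbb D)$ it equals $S_i'\circ\Phi^l\circ S_i^{-1}$.

These homeomorphisms have uniformly bounded distortion and converge uniformly. Their limit $\Phi$ is quasiconformal.

**Step 2: Averages of the Jacobian.** For a word $w$ in $\{1,2\}$, put $\mathbb D_w=S_{w_1}\circ\cdots\circ S_{w_{|w|}}(\mathbb D)$ and $\beta_w=\prod_i\beta_{w_i}$. Let $W_j(x)=\beta_w$, where $w$ is the longest word with $|w|\le j$ and $x\in\mathbb D_w$. Put $W_j(x)=1$ if there is no such word. We claim that
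$$
[\sqrt{J_\Phi}]_Q\simeq W_j(x)\qquad\text{if }x\in Q\text{ and }Q\text{ has side comparable to }16^{-j}.
$$
By doubling, it suffices to check this on one disc of radius comparable to $16^{-j}$ within distance $O(16^{-j})$ of $x$.

- If $|w|=j$, use $\mathbb D_w$, since $|\Phi(\mathbb D_w)|=\beta_w^2|\mathbb D_w|$.
- If $|w|<j$, use a disc in $\mathbb D_w\setminus(\mathbb D_{w1}\cup\mathbb D_{w2})$, where $J_\Phi\simeq\beta_w^2$.
- If there is no word, use a disc outside $\mathbb D$.

By (6.1), $\Lambda_p(4l)^p$ is therefore comparable to the supremum of the averages of $(W_{j+l}/W_j)^p$, over $j\in\mathbb Z$ and squares $Q$ with side in $[16^{-j},16^{1-j})$.

**Step 3: Computation.** Put $\xi=(4^p+2^p)/256$. Summing over generations gives
$$
\int_{\mathbb D}W_l^p\simeq\sum_{i=0}^l\xi^i .
$$
If $j\ge0$, the ratio $W_{j+l}/W_j$ equals $1$ outside the discs of generation $j$, and is a rescaled copy of $W_l$ on each of them. The square $Q$ meets boundedly many of these discs. If $j<0$, the ratio is at most $W_l$, and $|Q|\ge1$. In both cases the average is at most $C\sum_{i\le l}\xi^i$. The square $[-1,1]^2$ gives the matching lower bound. Hence
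$$
\gamma_A(p)=\max\Big\{0,\ \frac{\log_2(4^p+2^p)-8}{4p}\Big\},
$$
and Theorem 1.3 gives the stated description. ∎

For $p\ge4$ this function is strictly convex in $1/p$, so the boundary of the region contains a strictly curved arc. By Corollary 6.3, the Regularity and Neumann problems for this $A$ are well-posed throughout the region in Theorem 1.5.

**Remark 6.4** (Solutions without decay). Let $0<\delta<1$ and $\Phi(x)=x\min(1,|x|^{-\delta})$, a truncation of Meyers' example. With $\Phi_1$ its first component, $F=(0,\nabla\Phi_1)$ is a $t$-independent solution of (CR), and $|F|\simeq(1+|x|)^{-\delta}$. If $p\delta>2$, then $\|F\|_{p,t}\simeq(1+t)^{2/p-\delta}$. By Lemma 2.1(iii), $F\in X^p_\theta$ whenever $2/p-\delta<\theta<0$. This solution violates (1.1) and is covered by Theorem 1.2, with $U(\lambda)=F/\lambda$. In particular, the hypothesis $\mathbf p\in J(\mathbf X,DB)$ cannot be dropped from Corollary 1.4.
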